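\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,enumerate,a4}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\opm}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ax}{\C\langle\underline{x}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

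\title{Free Bertini's theorem in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By free Bertini's theorem, a non-composite noncommutative polynomial $f$ has only finitely many exceptional values $\la$ at which $f-\la$ factors. For every other $\la$ and large $n$, the tuples $X$ of $n\times n$ matrices such that $\la$ is an eigenvalue of $f(X)$ form an irreducible hypersurface. It is shown that \emph{any} $n-1$ of these hypersurfaces meet in a reduced and irreducible complete intersection, provided that the leading form of $f$ is not a power of a sum of commutators. The number $n-1$ is optimal. Without the assumption on the leading form, the same holds for any $(1-o(1))n$ hypersurfaces. The proof rests on a result of independent interest: for every nonconstant $f$ and large $n$, one can prescribe $n-1$ eigenvalues of $f(X)$ arbitrarily, and all $n$ of them under the above assumption.
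\end{abstract}

\maketitle

\section{Introduction}

Bertini's irreducibility theorem can be iterated: general hyperplanes cut an irreducible variety down to an irreducible curve. Vol\v{c}i\v{c} \cite{Vol} established a counterpart of the first step of this process for a free algebra. The present paper carries out the remaining steps. In contrast with the classical situation, they require no further genericity.

Let $\ax$ be the free algebra on $\underline{x}=(x_1,\dots,x_d)$, and let $\M_n=\opm_n(\C)^d$. A nonconstant $f\in\ax$ is {\bf composite} if $f=p(h)$ with $h\in\ax$, $p\in\C[t]$ and $\deg p>1$. The {\bf leading form} of $f$ is its homogeneous part of highest degree. Let $S(f)$ be the set of $\la\in\C$ for which $f-\la$ is a product of two nonconstant polynomials. For a finite set $\La\subset\C$ consider the {\bf joint eigenlevel set}
$$L^n_\La=\{X\in\M_n\colon \det(f(X)-\la I)=0\ \text{ for all }\la\in\La\},$$
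with the scheme structure given by these $|\La|$ equations. Free Bertini's theorem \cite{Vol} says that $S(f)$ is finite if $f$ is not composite. Its geometric form says that $L^n_{\{\la\}}$ is then reduced and irreducible for $\la\notin S(f)$ and large $n$. Our main result extends this from one eigenvalue to $n-1$ eigenvalues.

\begin{thmA}\label{t:a}
Let $f\in\ax\setminus\C$ be non-composite and $\ve>0$. For all large $n$ and every $\La\subset\C\setminus S(f)$ with $|\La|\le(1-\ve)n$, the scheme $L^n_\La$ is reduced and irreducible of codimension $|\La|$.

If the leading form of $f$ is not a power of a sum of commutators, the same holds whenever $|\La|\le n-1$.
\end{thmA}

Here first powers count as powers, and the threshold for $n$ is independent of $\La$. The proof is given in Theorem \ref{t:bertini}. Example \ref{ex:sharp} shows that $n-1$ cannot be replaced by $n$, and that $S(f)$ cannot be replaced by a smaller set.

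It is not evident that the sets in Theorem \ref{t:a} are even nonempty. This is the content of our second result, which also applies to composite polynomials and to repeated eigenvalues (see Theorem \ref{t:flat}).

\begin{thmA}\label{t:b}
Let $f\in\ax\setminus\C$. For all large $n$ and every monic $Q\in\C[t]$ of degree $k\le n-1$, the set
$$L^n(Q)=\{X\in\M_n\colon Q\ \text{divides}\ \det(tI-f(X))\}$$
is nonempty and of pure codimension $k$. If the leading form of $f$ is not a power of a sum of commutators, this also holds for $k=n$.
\end{thmA}

In the latter case every $n\times n$ matrix with distinct eigenvalues is a value of $f$. Likewise, a nonzero sum of commutators attains every large traceless matrix with distinct eigenvalues.

The irreducibility of a single determinantal hypersurface goes back to Helton, Klep and Vol\v{c}i\v{c} \cite{HKV,HKV1}. The closest recent work is \cite{Vol2}. There Vol\v{c}i\v{c} counts the components of a general eigenlevel hypersurface of a noncommutative rational function, and proves that any $n-1$ eigenvalues of a generic evaluation are algebraically independent. For polynomials, the latter amounts to Theorem \ref{t:b} for a \emph{general} $Q$ of degree $n-1$. Theorems \ref{t:a} and \ref{t:b} concern \emph{every} choice of eigenvalues, so components that escape to infinity have to be controlled. As in classical inverse eigenvalue problems \cite{Fri}, we do this through the leading form: Section \ref{s3} computes the dimension of the variety on which it is nilpotent. Section \ref{s4} deduces that each component of $L^n_\La$ contains block diagonal tuples, and then moves eigenvalues between the blocks.

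\section{Preliminaries}\label{s2}

We collect the results quoted from the literature. The first one combines \cite[Theorem 3.2 and Corollary 4.1]{Vol} with \cite[Theorem 2.9]{HKV1}; the latter covers the finitely many $\la\notin S(f)$ left out by the former.

\begin{prop}\label{p:one}
If $f\in\ax\setminus\C$ is not composite, then $S(f)$ is finite, and there is $N$ such that $L^n_{\{\la\}}$ is a reduced and irreducible hypersurface for all $n\ge N$ and $\la\notin S(f)$.
\end{prop}

The next statement comes from the weak algorithm \cite[Sections 2.4 and 2.5]{Coh}.

\begin{prop}\label{p:cohn}
Every left ideal of $\ax$ has a free basis $(p_i)$ such that $\deg\sum_i r_ip_i=\max_i(\deg r_i+\deg p_i)$ for all $r_i\in\ax$. The analogous statement holds for right ideals.
\end{prop}

Two facts about a nonconstant $g\in\ax$ are taken from \cite{Vol2}. First, the closure of $g(\M_n)$ has dimension at least $n^2-1$ for almost all $n$. Second, the eigenvalues of $g$ satisfy a relation that persists for all matrix sizes only if $g$ is a univariate polynomial in a sum of commutators. They enter only through the following lemma.

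\begin{lem}\label{l:power}
Let $G\in\ax\setminus\C$ be homogeneous and not a proper power. If $i\ge2$, then $G^i$ is not a sum of commutators.
\end{lem}

\begin{proof}
Otherwise $\tr G(X)^i=0$ is a persistent eigenvalue relation, so $G=p(h)$ for a sum of commutators $h$. Comparing leading forms gives $\deg p=1$, and $p(0)=G(0)=0$. Thus $\tr G(X)=0$ as well, and $G(\M_n)$ has dimension at most $n^2-2$ for $n\ge3$, a contradiction.
\end{proof}

The codimension of an algebraic set is the least codimension of its components; $\codim_Z$ refers to the components through a point $Z$. The following fact will be called the {\bf intersection inequality}: if $V,T$ are irreducible subvarieties of a smooth variety, then each component of $V\cap T$ has codimension at most $\codim V$ in $T$. In particular, if a cone meets a linear subspace $T$ in codimension $c$ in $T$, then the cone has codimension at least $c$.

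If $L^n_\La$ has codimension $|\La|$, it is Cohen--Macaulay. It is then reduced if and only if its equations have independent differentials at a general point of each component. Finally, since $\GL_n(\C)$ is connected, the components of a conjugation invariant subset of $\M_n$ are conjugation invariant.

\section{Prescribed eigenvalues}\label{s3}

In this section we prove Theorem \ref{t:b}. Write the leading form of $f$ as $G^e$, where $G$ is homogeneous of degree $\de$ and not a proper power. Let $\tau=1$ if $G$ is a sum of commutators, and $\tau=0$ otherwise. Thus $\tau=0$ under the additional assumption in Theorems \ref{t:a} and \ref{t:b}. Set
$$\cN^n=\{X\in\M_n\colon G(X)\text{ is nilpotent}\}.$$

We view $X\in\M_n$ as a directed graph on $\{1,\dots,n\}$, where the edge $i\to i'$ carries the label $((X_1)_{ii'},\dots,(X_d)_{ii'})\in\C^d$. We also view $G$ as a multilinear form on $(\C^d)^\de$. Then $G(X)_{ii'}$ is the sum of the values of this form along all walks of length $\de$ from $i$ to $i'$.

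A {\bf chain} is a tuple $C$ whose only edges are $i\to i+1$, with labels $\alpha_i$. The only entries of $G(C)$ are then
$$G(C)_{i,i+\de}=\omega_i:=G(\alpha_i,\dots,\alpha_{i+\de-1}).$$
Our first step shows that single entries of $G(C)$ can be perturbed.

\begin{lem}\label{l:entry}
There is an integer $b\ge\de$ with the following property. Let $C\in\M_n$ be a general chain, and let $b<i'<i\le n-b$ with $i-i'>2b$. Then there is $H\in\M_n$ whose edges start within distance $b$ of $i$ and end within distance $b$ of $i'$, such that the derivative $dG_C(H)$ is the matrix unit $E_{ii'}$.
\end{lem}

\begin{proof}
Let $\alpha_m,\beta_m$ for $m\in\Z$ be $d$-tuples of independent variables, generating a field $K$ over $\C$. Consider the $K$-space with basis $(e_m)_{m\in\Z}$. We claim that it is spanned by the vectors
$$J(h,a)=\sum_{m=a-\de+1}^{a}G(\alpha_m,\dots,\alpha_{a-1},h,\beta_{a+1},\dots,\beta_{m+\de-1})\,e_m,\qquad h\in K^d,\ a\in\Z.$$

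Suppose that a nonzero functional $B=(B_m)\in K^\Z$ annihilates them. Applying it to $J(\alpha_a,a)-J(\beta_{a+1},a+1)$ gives
\begin{equation}\label{e:rec}
B_m\omega_m=B_{m+\de}\,\omega'_{m+\de},\qquad\text{where}\quad \omega'_m=G(\beta_m,\dots,\beta_{m+\de-1}).
\end{equation}
So the support of $B$ is a union of classes modulo $\de$. Choose $B$ with minimal support; it is then determined by its support up to a scalar. The vector $J(\alpha_a,a)$ has exactly one nonzero coordinate in each class, so the support contains some $m\not\equiv m'$.

Let $\sigma$ be the automorphism of $K$ that shifts all indices by $\de$. The functional $(\sigma B_{l-\de})_l$ also annihilates every $J(h,a)$, and is therefore proportional to $B$. By \eqref{e:rec}, the ratio $\rho=B_m/B_{m'}$ satisfies
$$\frac{\sigma\rho}{\rho}=\frac{\omega_m\,\omega'_{m'+\de}}{\omega_{m'}\,\omega'_{m+\de}}.$$
The orders of $\sigma\rho/\rho$ along any $\sigma$-orbit of irreducible polynomials add up to $0$. Hence the set $\Pi$ of irreducible factors of all $\omega_{m+l\de}$, $l\in\Z$, taken up to scalars, is invariant under the shift by $m'-m$. It is thus invariant under the shift by $\de_0=\gcd(m'-m,\de)<\de$. No member of $\Pi$ involves indices on both sides of $m-\frac12$, so the same is true of $m+l\de_0-\frac12$ for every $l$. Therefore $\omega_m$ is, up to a scalar, the product of $\de/\de_0$ shifts of one form $G_0(\alpha_m,\dots,\alpha_{m+\de_0-1})$. This makes $G$ a proper power, a contradiction. The claim follows.

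Write $e_0=\sum_aJ(h_a,a)$, and choose $b$ such that all indices occurring in this identity have absolute value less than $b-\de$. Shift the identity by $i$, put $w=\de+i-i'$, and substitute $\beta_m=\alpha_{m-w}$. Since $i-i'>2b$, distinct variables become distinct labels of $C$, so the substitution is defined for a general chain. Identify $e_m$ with $E_{m,m+\de-w}$. Then $J(h,a)$ is the derivative of $G$ at $C$ along the edge $a\to a-w+1$ with label $h$, and the lemma follows.
\end{proof}

Next we need a dimension count for matrix polynomials. Let $\cI\subset\opm_\de(\C[t])$ be the ring of those with upper triangular constant term.

\begin{lem}\label{l:loop}
Let $\de\ge3$ and $j\ge1$. For $D>j$ let $\cL=\{y\in\cI\colon\deg y<D-j\}$. If $D$ is large, then
$$\{\gamma\in t^DI+\cL\colon \det\gamma=t^{\de D}\}$$
has codimension at least $\de D-j$ in $t^DI+\cL$.
\end{lem}

\begin{proof}
Put $k=\de D$. Let $\gamma$ be a general point of a component $V$ of this set, and let $T=\cI\gamma+\gamma\cI$. Since $\det\gamma=t^k$, the space $T$ contains $t^{k+1}\opm_\de(\C[t])$.

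The units of the finite-dimensional algebra $\overline{\cI}=\cI/t^{k+1}\opm_\de(\C[t])$ act on it from both sides. The tangent space to the orbit of $\gamma$ is the image of $T$. This orbit lies in the cone $\{\det\equiv0\bmod t^k\}$, which meets the diagonal matrices in codimension $k$. Hence
\begin{equation}\label{e:T}
\dim\cI/T\ge k.
\end{equation}
By the Iwahori--Bruhat decomposition \cite{IM}, every invertible matrix over $\C(\!(t)\!)$ is carried to a monomial matrix in powers of $t$ by multiplying it on both sides with units of the $t$-adic completion of $\cI$. So $V$ meets only finitely many orbits, and its tangent space at $\gamma$ lies in $\cL\cap T$. By \eqref{e:T} it suffices to show that $\dim\cI/(\cL+T)\le j$.

A functional on $\cI/\cL$ sends $y$ to the coefficient of $t^{-1}$ in $\tr(\Theta y)$, for a unique $\Theta\in t^{j-D-1}\opm_\de(\C[[t^{-1}]])$. Suppose that it vanishes on $T$. Then $\xi=\gamma\Theta$ and $\xi'=\Theta\gamma$ are Laurent polynomials with exponents between $-1$ and $j-1$, whose coefficients of $t^{-1}$ are strictly upper triangular. Moreover, $\xi$ determines $\Theta$, and
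\begin{equation}\label{e:xi}
\xi\gamma=\gamma\xi'.
\end{equation}
Scalar $\xi$ of this kind form a space of dimension $j$. It remains to exclude non-scalar $\xi$.

Fix $\xi,\xi'$ with $\xi$ non-scalar. If \eqref{e:xi} has an invertible solution, then its solutions form a $\C(t)$-space of the same dimension as the centralizer of $\xi$, which is at most $\de^2-2\de+2$. Hence the $\gamma\in V$ that admit such a pair form a set of dimension at most
$$2(j+1)\de^2+(\de^2-2\de+2)(D+1).$$
On the other hand, $\dim V\ge\de^2(D-j-1)-\de D$. Since $\de\ge3$, this is larger for large $D$.
\end{proof}

\begin{prop}\label{p:chain}
Let $\de\ge3$. If $n$ is large and $C\in\M_n$ is a general chain, then $\codim_C\cN^n\ge n-\tau$.
\end{prop}

\begin{proof}
Take $b$ from Lemma \ref{l:entry}, then $j$ with $j\de\ge2b+2\de$, and then $D$ from Lemma \ref{l:loop}. Let $n\ge\de D+2b$. Divide the interval $I_0=\{b+1,\dots,b+\de D\}$ into $D$ consecutive groups of size $\de$. Let $M$ range over the $n\times n$ matrices supported in the columns of group $1$ and the rows of groups $j+1,\dots,D$, whose block in group $D$ is upper triangular. Lemma \ref{l:entry} gives a tuple $H(M)$, linear in $M$, with $dG_C(H(M))=M$.

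Choose intervals $I_0\subset I_1\subset\dots\subset I_{n-\de D}=\{1,\dots,n\}$ with $|I_l|=\de D+l$. For $l\ge1$ let $H_l$ be a single edge from the right end of $I_l$ to its left end, with a general label. Let $\mathbb A$ be the affine space of tuples
$$X=C+H(M)+\sum_{l\ge1}z_lH_l,\qquad z_l\in\C.$$
All added edges start beyond $j\de$ and end at or before $2b+\de$, so no walk of length $\de$ uses two of them, or one of them twice. Thus
$$G(X)=G(C)+M+\sum_l z_l\,dG_C(H_l).$$
Call the entries of $G(X)-G(C)$ \emph{backward}, and give the position $(i,i')$ the weight $\de+i-i'$. Entries of $G(C)$ have weight $0$, and entries of $M$ have weights between $j\de+1$ and $\de D$. The matrix $dG_C(H_l)$ has exactly $\de$ nonzero entries. They have weight $|I_l|$, and they match the last $\de$ rows of $I_l$ with its first $\de$ columns.

We claim that $z=0$ if $G(X)$ is nilpotent. Otherwise let $l$ be maximal with $z_l\neq0$. All backward entries lie in $I_l\times I_l$, so $G(X)$ is block triangular and its submatrix on $I_l$ is a diagonal block. Consider a permutation contributing to the determinant of this submatrix. Its total weight is $\de|I_l|$. Every backward entry crosses the point $b+\de+\frac12$ downwards, while only $\de$ entries cross it upwards. So the permutation uses at most $\de$ backward entries, and by weight these are precisely the entries of $dG_C(H_l)$. The determinant is therefore a nonzero multiple of $z_l^\de$, which proves the claim.

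For $z=0$, the submatrix on $I_0$ is a block companion matrix, up to a diagonal conjugation. Its characteristic polynomial is $\det\gamma$, where $\gamma$ runs through the space $t^DI+\cL$ of Lemma \ref{l:loop}. Consequently $\cN^n\cap\mathbb A$ has codimension at least $(n-\de D)+(\de D-j)=n-j$ in $\mathbb A$.

Let $V\subset\M_n$ be defined by $\tr G(X)^i=0$ for $\tau<i\le j$. It contains $\cN^n$. It also contains $\mathbb A$, because a term of $\tr G(X)^i$ has weight $i\de\le j\de$ and must involve a backward entry. Differentiate $\tr G(X)^i$ at $C$ along the edge $i'\de\to1$ with label $h$. The result is $0$ for $i'\neq i$. For $i'=i$ it is the cyclic symmetrization of $G^i$ evaluated at $(\alpha_1,\dots,\alpha_{i\de-1},h)$. This is nonzero for general arguments, since $G^i$ is not a sum of commutators for $i>\tau$ by Lemma \ref{l:power}. So $V$ is smooth of codimension $j-\tau$ at $C$. The intersection inequality in $V$ now gives $\codim_C\cN^n\ge(j-\tau)+(n-j)$.
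\end{proof}

\begin{thm}\label{t:nil}
For all large $n$, the variety $\cN^n$ has pure codimension $n-\tau$.
\end{thm}

\begin{proof}
The cone $\cN^n$ is defined by $n-\tau$ equations, so only a lower bound is needed. If $G(a)\neq0$ for some $a\in\C^d$, then $\cN^n$ meets the $n$-dimensional space $\{(a_1Y,\dots,a_dY)\colon Y\text{ diagonal}\}$ only at $0$. If there is no such $a$ and $\de\le2$, then $G$ is an alternating bilinear form, so $\tau=1$, and a linear substitution turns $G$ into $[x,y]$. For $x=\sum_i z_iE_{i,i+1}$ and $y=\sum_i z_iE_{i+1,i}$, the commutator is diagonal and vanishes only for $z=0$. This settles $\de\le2$.

Let $\de\ge3$, let Proposition \ref{p:chain} hold for sizes $\ge n_0$, and let $n\ge2n_0^2$. Suppose that $\cN^n$ has a component $W$ of codimension $c<n-\tau$. Assign a general label to each ordered pair of vertices. A \emph{path system} is a partition of the vertices into directed paths, regarded as a tuple by means of these labels. The system without edges lies in $W$. Diagonal conjugation scales the edges of a path system independently, so deleting edges preserves membership in $W$.

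Let $Z\in W$ be a system with paths $C_1,\dots,C_r$ on $m_1,\dots,m_r$ vertices. Let $\cU$ be spanned by some of the edges from the end of $C_a$ to the start of $C_{a'}$, where $a<a'$. We claim that if
\begin{equation}\label{e:merge}
\dim\cU+\sum_a\codim_{C_a}\cN^{m_a}>c,
\end{equation}
then one of these edges can be added to $Z$ without leaving $W$.

Let $\B=\M_{m_1}\oplus\dots\oplus\M_{m_r}$. Tuples in $\B+\cU$ are block triangular, so $W\cap(\B+\cU)$ projects into $\prod_a\cN^{m_a}$. By \eqref{e:merge} and the intersection inequality, the fiber through $Z$ has positive dimension. So $Z+U\in W$ for some nonzero $U\in\cU$. Among the edges in $U$, choose one joining $C_a$ to $C_{a'}$ with $a'-a$ minimal. Put $\pi(l)=a$ for $a\le l\le a'$, and $\pi(l)=l$ otherwise. A block scalar conjugation multiplies each edge from $C_l$ to $C_{l'}$ by $s^{\pi(l')-\pi(l)}$. As $s\to0$, only the chosen edge of $U$ survives. Rescaling it proves the claim.

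Choose $Z$ with $r$ minimal and let $\cU$ use all $\binom r2$ edges. The sum in \eqref{e:merge} is at least $n-rn_0$, so $\binom r2<rn_0$ and $r\le2n_0$. Hence some path has at least $n_0$ vertices. It follows that $W$ contains a system made of one path on $m\ge n_0$ vertices and $n-m$ isolated vertices; choose $m$ maximal. Proposition \ref{p:chain} excludes $m=n$. Let $\cU$ be spanned by the edges from the end of the path to the isolated vertices. The left-hand side of \eqref{e:merge} is at least $(n-m)+(m-\tau)>c$, so the path can be extended. This is a contradiction.
\end{proof}

Let $\cN^n_k=\{X\colon t^k\text{ divides }\det(tI-G(X))\}$. For $k\le n-\tau$, the cone $\cN^n$ is cut out of $\cN^n_k$ by $n-\tau-k$ homogeneous equations. So for large $n$,
\begin{equation}\label{e:Nk}
\cN^n_k\ \text{ has pure codimension }k\qquad\text{for all } k\le n-\tau.
\end{equation}

Given a closed irreducible $W\subseteq\M_n$, let $\widehat W$ be the closure of $\{(sX,s)\colon X\in W,\ s\in\C\}$, and let $W_\infty=\{X\colon(X,0)\in\widehat W\}$. Then $W_\infty$ is a cone of pure dimension $\dim W$. If $s_lX_l\to X$ and $s_l\to0$, then $s_l^{\deg f}f(X_l)\to G(X)^e$. Therefore
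\begin{equation}\label{e:inf}
W\subseteq L^n(Q)\quad\Longrightarrow\quad W_\infty\subseteq\cN^n_{\deg Q}.
\end{equation}

\begin{thm}\label{t:flat}
The following hold for all large $n$ and every monic $Q$ of degree $k\le n-\tau$.
\begin{enumerate}[(i)]
\item $L^n(Q)$ is nonempty and of pure codimension $k$.
\item If $k<n-\tau$ and $\la\in\C$, then each component of $L^n(Q)$ contains a component of $L^n((t-\la)Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $L^n(Q)$ is defined by $k$ equations, so each of its components $W$ has codimension $k$ by \eqref{e:Nk} and \eqref{e:inf}. Nonemptiness follows from (ii) by induction on $k$.

For (ii), write $\det(tI-f(X))=\sum_i c_i(X)t^{n-i}$. Divide this by $Q$ with remainder, and let $q(X)$ be the value of the quotient at $\la$. Then $q$ is $c_{n-k}$ plus a linear combination of $c_0,\dots,c_{n-k-1}$. The zero set of the form $s^{(n-k)\deg f}q(X/s)$ on $\widehat W$ has dimension at least $\dim W$. Its part with $s=0$ lies in $\cN^n_{k+1}$, which has dimension $\dim W-1$. So $q$ has a zero on $W$. Its zero set has codimension at most $1$ in $W$ and lies in $L^n((t-\la)Q)$.
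\end{proof}

\section{Joint eigenlevel sets}\label{s4}

Throughout this section $f$ is non-composite, and $\La$ is a finite subset of $\C\setminus S(f)$. If $\tau=0$ put $\ve=0$, and if $\tau=1$ fix $0<\ve<\frac12$. Define the {\bf capacity}
$$\kappa(n)=n-\lfloor\ve n\rfloor.$$
Note that $\kappa(n+m)\le\kappa(n)+\kappa(m)$. All matrix and block sizes below are assumed large enough for Proposition \ref{p:one} and Theorems \ref{t:nil} and \ref{t:flat} to apply, and for $\kappa(n)\le n-2\tau$ to hold. The word ``large'' refers to bounds that depend only on $f$ and $\ve$.

\begin{rem}\label{r:simple}
Let $|\La|\le n-2\tau$ and $Q=\prod_{\la\in\La}(t-\la)$. For every $\mu\in\C$, the set $L^n((t-\mu)Q)$ is empty or has codimension $|\La|+1$. So at a general point $X$ of any component of $L^n_\La$, each $\la\in\La$ is a simple eigenvalue of $f(X)$, and finitely many given scalars outside $\La$ are not eigenvalues.
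\end{rem}

Let $W$ be a component of $L^n_\La$, and let $n=n_1+\dots+n_r$. Let $\B=\M_{n_1}\oplus\dots\oplus\M_{n_r}$ be the space of block diagonal tuples. A {\bf splitting} of $W$ consists of a partition $\La=\La_1\sqcup\dots\sqcup\La_r$ with $|\La_a|\le n_a-2\tau$, and of components $W_a$ of $L^{n_a}_{\La_a}$, such that $W_1\times\dots\times W_r\subseteq W\cap\B$.

\begin{lem}\label{l:split}
Let $|\La|\le\kappa(n)$ and let all $n_a$ be large, with $r$ arbitrary.
\begin{enumerate}[(i)]
\item Every component $W$ of $L^n_\La$ has a splitting.
\item Given a splitting and any ordering of the blocks, $W$ contains all block triangular tuples with diagonal blocks in the $W_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $k=|\La|$. We first find $Z=(Z_a)\in W_\infty\cap\B$ such that each $G(Z_a)$ has at most $n_a-2\tau$ zero eigenvalues. If $\tau=0$, take $Z=0$.

If $\tau=1$, fix a large $p\ge3/\ve$ and assume $n_a\ge6p/\ve$. By Theorem \ref{t:nil}, some linear subspace $E\subset\M_p$ of dimension $p-1$ meets $\cN^p$ only at $0$. Place $\lfloor n_a/p\rfloor$ copies of $E$ along the diagonal of the $a$th block. This gives a subspace $E^\nu\subset\B$ with $\nu\ge n/p-r$. We have
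$$(\nu-r)(p-1)\ge n-n/p-2rp\ge(1-\tfrac23\ve)n\ge k.$$
So $W_\infty\cap E^\nu$ has dimension at least $r(p-1)$, and contains a point with at least $r$ nonzero summands. After permuting the summands, each block contains one of them. Then each $G(Z_a)$ is traceless and not nilpotent, so it has at least two nonzero eigenvalues.

Near $Z$, the set $\cN^n_k\cap\B$ is a union of products $\prod_a\cN^{n_a}_{k_a}$ with $\sum_a k_a=k$ and $k_a\le n_a-2\tau$. By \eqref{e:Nk} it has codimension $k$ in $\B$. A component of $\widehat W\cap(\B\times\C)$ through $(Z,0)$ has dimension at least $\dim\B-k+1$, so it does not lie in $\B\times\{0\}$. It therefore equals $\widehat V$ for an irreducible $V\subseteq W\cap\B$ of codimension at most $k$ in $\B$, and $Z\in V_\infty$. Being irreducible, $V$ lies in $\prod_aL^{n_a}_{\La_a}$ for some partition of $\La$. By \eqref{e:inf} and the choice of $Z$, we have $|\La_a|\le n_a-2\tau$. This product has pure codimension $k$, so $V$ is one of its components.

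(ii) Let $\cU$ be the space of strictly block triangular tuples, and let $Z$ be a general point of $\prod_aW_a$. By Remark \ref{r:simple}, the set $L^n_\La\cap(\B+\cU)$ coincides near $Z$ with $\prod_aW_a+\cU$, which is irreducible of codimension $k$ in $\B+\cU$. By the intersection inequality, $W$ contains it.
\end{proof}

Call a column vector $v$ {\bf free} for a tuple $Y$ if $p(Y)v\neq0$ for all nonzero $p\in\ax$ with $\deg p<\deg f$. Free row vectors are defined likewise. The irreducibility of $f-\la$ makes eigenvectors free, even on components of very high codimension.

\begin{lem}\label{l:free}
Let $n$ be large, $|\La|\le\kappa(n)$ and $\la\in\La$. At a general point $Y$ of any component $W$ of $L^n_\La$, the right and left $\la$-eigenvectors of $f(Y)$ are free.
\end{lem}

\begin{proof}
By symmetry we only treat right eigenvectors. It suffices to find one point of $W$ where $\la$ is a simple eigenvalue with a free eigenvector. Let $m$ be the number of words of length less than $\deg f$. Take a splitting of $W$ with $1+m\deg f$ blocks, and a general point in each factor. Then $\la$ is a simple eigenvalue in one block $Y$, with eigenvector $v$, and is not an eigenvalue in the others. Let $J$ be the left ideal $\{p\colon p(Y)v=0\}$, and suppose that $v$ is not free. We enlarge $Y$ by $\deg f$ unused blocks so that $J$ shrinks.

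Take a basis $(p_i)$ of $J$ as in Proposition \ref{p:cohn}. All $p_i$ are nonconstant, and we may assume $\deg p_1<\deg f$. Write $f-\la=\sum_i r_ip_i$, where $\deg r_i<\deg f$. Since $\la\notin S(f)$, some $r_i$ with $i\neq1$ is nonzero, say $r_2$.

There is a block upper triangular tuple $X$, with $\deg f$ unused blocks on its diagonal, such that $r_2(X)\neq0$. Indeed, one can join these blocks by a large multiple of a general chain through one vertex of each; the leading form of $r_2$ does not vanish on this chain. There are then vectors $\xi_1\neq0$ and $\xi_2$ with
$$r_1(X)\xi_1+r_2(X)\xi_2=0,$$
as one sees by distinguishing whether $r_1(X)$ is singular or invertible. Let $V_X$ be the $\ax$-module defined by $X$. Define a module map $\phi\colon J\to V_X$ by $\phi(p_1)=\xi_1$, $\phi(p_2)=\xi_2$, and $\phi(p_i)=0$ otherwise. The module
$$(V_X\oplus\ax)/\{(-\phi(p),p)\colon p\in J\}$$
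is an extension of $\ax v$ by $V_X$. The annihilator of the class $v'$ of $(0,1)$ is $\ker\phi$, which contains $f-\la$ but not $p_1$. Write this extension in block triangular form, and extend its off-diagonal block linearly from $\ax v$ to the whole space of $Y$. We obtain a tuple $\left(\begin{smallmatrix}X&H\\0&Y\end{smallmatrix}\right)$ with $\la$-eigenvector $v'$.

This step lowers the dimension of $\{p\in J\colon\deg p<\deg f\}$. After at most $m$ steps the eigenvector is free. Adding the unused blocks as direct summands gives a point of $W$ by Lemma \ref{l:split}(ii).
\end{proof}

\begin{lem}\label{l:res}
Let $Z\in\B$. Suppose that $\la$ is a simple eigenvalue of $f(Z_1)$ and of $f(Z_2)$, that it is not an eigenvalue of the other blocks, and that the $\la$-eigenvectors of $f(Z_2)$ are free. Then there are tuples $H$ and $K$, supported in the blocks $(1,2)$ and $(2,1)$ respectively, such that
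$$\det(f(Z'+K+sH)-\la I)=\prod_a\det(f(Z'_a)-\la I)+s\,\theta(Z',s)$$
for $Z'\in\B$ and $s\in\C$, where $\theta$ is a polynomial with $\theta(Z,0)\neq0$.
\end{lem}

\begin{proof}
Let $u_a$ and $v_a$ be the left and right $\la$-eigenvectors in block $a=1,2$. Choose a word $x_iw$ of length $\deg f$ that occurs in $f$. As $v_2$ is free, we can let $H_i$ send $w(Z_2)v_2$ to $v_1$, and send $w'(Z_2)v_2$ to $0$ for all other words $w'$ of length less than $\deg f$. Let the other entries of $H$ be $0$. Then $df_Z(H)v_2$ is a nonzero multiple of $v_1$, so $u_1df_Z(H)v_2\neq0$. Symmetrically, there is $K$ with $u_2df_Z(K)v_1\neq0$.

By conjugation invariance, $\det(f(Z+s'K+sH)-\la I)$ is a polynomial in $ss'$, and $\theta(Z,0)$ is its coefficient of $ss'$. Since $f(Z)-\la I$ has corank $2$, this coefficient is a nonzero multiple of $(u_1df_Z(H)v_2)(u_2df_Z(K)v_1)$.
\end{proof}

We can now move an eigenvalue into any block with spare capacity.

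\begin{lem}\label{l:move}
Let $|\La|\le\kappa(n)$, let all $n_a$ be large, and let $(\La_a,W_a)_a$ be a splitting of $W$. Suppose that $\la\in\La_1$ and $|\La_2|<\kappa(n_2)$. Let $W_2'$ be any component of $L^{n_2}_{\La_2\cup\{\la\}}$ contained in $W_2$. Then $W$ has a splitting with factors $W_1',W_2',W_3,\dots,W_r$, where $W_1'$ is a component of $L^{n_1}_{\La_1\setminus\{\la\}}$.
\end{lem}

Note that such a component $W_2'$ exists by Theorem \ref{t:flat}(ii).

\begin{proof}
Let $Z$ be a general point of $W_1\times W_2'\times W_3\times\dots\times W_r$. By Remark \ref{r:simple} and Lemma \ref{l:free}, we may take $H,K$ as in Lemma \ref{l:res}. Then $Z+K\in W$ by Lemma \ref{l:split}(ii). The set
$$\{(Z',s)\in\B\times\C\colon Z'+K+sH\in W,\ \det(f(Z_2')-\la I)=0\}$$
has dimension at least $\dim\B-|\La|$ at $(Z,0)$. Near this point, Lemma \ref{l:res} forces $s=0$, and then Remark \ref{r:simple} forces
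$$Z'\in L^{n_1}_{\La_1\setminus\{\la\}}\times W_2'\times W_3\times\dots\times W_r.$$
This product has pure dimension $\dim\B-|\La|$. So $Z'+K\in W$ for all $Z'$ in one of its components. Scaling $K$ to $0$ by conjugation finishes the proof.
\end{proof}

\begin{cor}\label{c:sort}
Let $|\La|<\kappa(n)$ and let all $n_a$ be large. Then every partition of $\La$ with $|\La_a|\le\kappa(n_a)$ occurs in a splitting of every component of $L^n_\La$.
\end{cor}

\begin{proof}
Start with any splitting. Since $|\La|<\sum_a\kappa(n_a)$, some block always has spare capacity. Using Lemma \ref{l:move} we first arrange that no block exceeds its capacity. Now suppose that $\la$ belongs in block $a$ but lies elsewhere. If block $a$ is full, it contains a misplaced element, which we move to a block with spare capacity. Then we move $\la$ to block $a$. This increases the number of correctly placed elements, so the process terminates.
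\end{proof}

Call a set $\La\subset\C\setminus S(f)$ {\bf $n$-good} if $|\La|=\kappa(n)$, the scheme $L^n_\La$ is reduced, and $L^n_{\La'}$ is reduced and irreducible for every proper subset $\La'\subset\La$. This is a constructible condition on $\kappa(n)$-tuples.

\begin{prop}\label{p:good}
Let $n$ be large and $\la\notin S(f)$. For general $\mu_2,\dots,\mu_{\kappa(n)}$, the set $\{\la,\mu_2,\dots,\mu_{\kappa(n)}\}$ is $n$-good.
\end{prop}

\begin{proof}
One-element sets are covered by Proposition \ref{p:one}. We add general scalars one at a time. Let $|\La|<\kappa(n)$ and $Q=\prod_{\la'\in\La}(t-\la')$. Define $\widetilde L\subset L^n_\La\times\C$ by the vanishing of the monic polynomial $\det(tI-f(X))/Q$ at $t=\mu$. It is finite and flat over $L^n_\La$, and its fiber over $\mu\in\C$ is $L^n((t-\mu)Q)$. So each of its components maps onto a component of $L^n_\La$, and dominates $\C$ by Theorem \ref{t:flat}.

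Suppose that $L^n_\La$ is reduced. Each $L^n((t-\mu)^2Q)$ is empty or has codimension $|\La|+2$. Hence $\widetilde L\to L^n_\La$ is generically \'etale, and $\widetilde L$ is generically smooth. By generic smoothness of $\widetilde L\to\C$, the scheme $L^n_{\La\cup\{\mu\}}$ is reduced for general $\mu$. This proves all assertions about reducedness, at every large size.

Now let $\La$ consist of general scalars and possibly $\la$. Assume that $|\La|\le\kappa(n)-2$ and that $L^n_\La$ is irreducible. We show that $L^n_{\La\cup\{\mu\}}$ is irreducible for general $\mu$. Write $n=n_1+n_2$ with $n_1,n_2$ large. By Corollary \ref{c:sort}, there is a splitting $W_1\times W_2$ of $L^n_\La$ with $|\La_a|<\kappa(n_a)$ for $a=1,2$. Let $A$ range over the components of $L^{n_1}_{\La_1\cup\{\mu\}}$ inside $W_1$, and $B$ over those of $L^{n_2}_{\La_2\cup\{\mu\}}$ inside $W_2$. Both families are nonempty.

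Every component of $L^n_{\La\cup\{\mu\}}$ contains some $A\times W_2$ or some $W_1\times B$. To see this, let $\widetilde W$ be a component of $\widetilde L$. It maps onto $L^n_\La$, so it contains a subvariety lying over $W_1\times W_2$. This subvariety has the form $\widetilde W_1\times W_2$ or $W_1\times\widetilde W_2$, where $\widetilde W_a$ is a component of the analogous cover of $W_a$, and it dominates $\C$. So one geometric component of the generic fiber of $\widetilde W\to\C$ contains a product of the required form. All these components are Galois conjugate, so each of them does. The same then holds for general $\mu$.

Given $A$ and $B$, let $Z\in A\times B$ be general, and apply Lemmas \ref{l:free} and \ref{l:res} to the eigenvalue $\mu$. At $Z+K$, the equations indexed by $\La$ have independent differentials along $\B$, by the reducedness proved above. The differential of the equation indexed by $\mu$ vanishes along $\B$, but not along $H$. So $Z+K$ is a smooth point of $L^n_{\La\cup\{\mu\}}$. By Lemma \ref{l:split}(ii), it lies on every component containing $A\times W_2$ or $W_1\times B$. Thus these two products lie in one and the same component, and in no other. Since $A$ and $B$ were arbitrary, $L^n_{\La\cup\{\mu\}}$ is irreducible.
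\end{proof}

The last step passes from general eigenvalues to arbitrary ones, by partitioning an arbitrary large set into good sets of bounded size. The exchange argument used for this is a standard one for matchings in dense hypergraphs (cf. \cite{DH}).

\begin{thm}\label{t:bertini}
For all large $n$ and every $\La\subset\C\setminus S(f)$ with $|\La|<\kappa(n)$, the scheme $L^n_\La$ is reduced and irreducible of codimension $|\La|$.
\end{thm}

\begin{proof}
Fix $m$ large enough for the preceding results, and let $\kappa=\kappa(m)$. By Proposition \ref{p:good} and constructibility, the tuples in $\C^\kappa$ that do not form an $m$-good set lie on a hypersurface. It contains only finitely many hyperplanes $\{\la\}\times\C^{\kappa-1}$, and Proposition \ref{p:good} applies to each of those with $\la\notin S(f)$. So there is $\Delta$ such that for every $\la\notin S(f)$, the tuples that fail to complete $\la$ to an $m$-good set lie on a hypersurface of degree at most $\Delta$. By the Schwartz--Zippel lemma \cite{Sch}, for any finite $T\subset\C$ there are at most
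\begin{equation}\label{e:sz}
\Delta|T|^{\kappa-2}
\end{equation}
such tuples in $T^{\kappa-1}$. The analogous bound holds for $m+1$.

We claim that every large $T\subset\C\setminus S(f)$ of size divisible by $\kappa$ can be partitioned into $m$-good sets. Take a partition into $\kappa$-element sets with as few bad parts as possible, and suppose that $\{\la_1,\dots,\la_\kappa\}$ is bad. Choose $\kappa-1$ other parts at random, and order each of them at random. Form $\kappa$ new parts, the $i$th consisting of $\la_i$ and the $i$th elements of the chosen parts. By \eqref{e:sz}, the probability that some new part is bad is at most $\kappa\Delta|T|^{\kappa-2}/(|T|-\kappa^2)^{\kappa-1}$. For large $T$ this is less than $1$, contradicting minimality.

Write $n=n_1+\dots+n_r$ with $n_a\in\{m,m+1\}$, where fewer than $m$ summands equal $m+1$. Enlarge $\La$ to a set $\La^+\subset\C\setminus S(f)$ of size $\sum_a\kappa(n_a)>|\La|$. For large $n$, this set has a partition into $n_a$-good sets $\La_a^+$: choose the $(m+1)$-good sets one at a time using the bound \eqref{e:sz} for $m+1$, and apply the claim to the rest. Put $\La_a=\La\cap\La_a^+$. We may assume that $\La_1\neq\La_1^+$, so that $L^{n_1}_{\La_1}$ is irreducible and the first block has spare capacity.

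Let $W$ be a component of $L^n_\La$. By Corollary \ref{c:sort}, it has a splitting with this partition. Suppose that $L^{n_a}_{\La_a}$ is reducible for some $a$, so that $\La_a=\La_a^+$. Use Lemma \ref{l:move} to move some $\mu\in\La_a$ to the first block. The $a$th factor becomes the irreducible variety $L^{n_a}_{\La_a\setminus\{\mu\}}$, which contains every component of $L^{n_a}_{\La_a}$. On moving $\mu$ back, we may therefore choose any of these components as the $a$th factor. The first factor returns to $L^{n_1}_{\La_1}$, and the others are unchanged. Repeating this for each $a$ shows that
$$W\supseteq L^{n_1}_{\La_1}\times\dots\times L^{n_r}_{\La_r}.$$

The factors on the right are reduced and do not depend on $W$. By Remark \ref{r:simple}, the equations of $L^n_\La$ have independent differentials at a general point of this product. Every component of $L^n_\La$ passes through this smooth point. Hence $L^n_\La$ is irreducible and reduced.
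\end{proof}

Theorem \ref{t:a} follows: $\kappa(n)=n$ if $\tau=0$, and for $\tau=1$ one applies Theorem \ref{t:bertini} with a smaller $\ve$.

\begin{exa}\label{ex:sharp}
The polynomial $f=x_1^2x_2^2$ is not composite, and is not a power of a sum of commutators. If $\La$ consists of $n$ nonzero scalars, then
$$\det X_1\det X_2=\pm\Big(\prod_{\la\in\La}\la\Big)^{1/2}$$
on $L^n_\La$, and diagonal matrices realize both signs. So $L^n_\La$ is disconnected for every $n$ and every such $\La$, and the bound $n-1$ in Theorem \ref{t:a} is optimal.

The exceptional set is optimal for every $f$. If $f-\la=f_1f_2$ with $f_1,f_2$ nonconstant, then $\det f_1$ and $\det f_2$ are nonconstant on $\M_n$ for large $n$ by \cite[Lemma 2.2]{HKV1}. Hence $L^n_{\{\la\}}$ is reducible or non-reduced.
\end{exa}

\begin{rem}
Some assumption is necessary for the case $k=n$ of Theorem \ref{t:b}, as $f=[x_1,x_2]$ shows. When the leading form is a power of a sum of commutators, the range of $|\La|$ in Theorem \ref{t:a} is optimal only asymptotically, and we do not know whether it extends to $n-2$. The obstacle is that a trace relation may prevent the blocks from being filled completely.
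\end{rem}

\begin{thebibliography}{HKV22}

\bibitem[Coh06]{Coh}
P. M. Cohn, \emph{Free ideal rings and localization in general rings}, New Mathematical Monographs 3, Cambridge University Press, 2006.

\bibitem[DH81]{DH}
D. E. Daykin, R. H\"aggkvist, \emph{Degrees giving independent edges in a hypergraph}, Bull. Austral. Math. Soc. 23 (1981), 103--109.

\bibitem[Fri77]{Fri}
S. Friedland, \emph{Inverse eigenvalue problems}, Linear Algebra Appl. 17 (1977), 15--51.

\bibitem[HKV18]{HKV}
J. W. Helton, I. Klep, J. Vol\v{c}i\v{c}, \emph{Geometry of free loci and factorization of noncommutative polynomials}, Adv. Math. 331 (2018), 589--626.

\bibitem[HKV22]{HKV1}
J. W. Helton, I. Klep, J. Vol\v{c}i\v{c}, \emph{Factorization of noncommutative polynomials and Nullstellens\"atze for the free algebra}, Int. Math. Res. Not. (2022); arXiv:1907.04328.

\bibitem[IM65]{IM}
N. Iwahori, H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965), 5--48.

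\bibitem[Sch80]{Sch}
J. T. Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM 27 (1980), 701--717.

\bibitem[Vol20]{Vol}
J. Vol\v{c}i\v{c}, \emph{Free Bertini's theorem and applications}, Proc. Amer. Math. Soc. 148 (2020), 3661--3671.

\bibitem[Vol26]{Vol2}
J. Vol\v{c}i\v{c}, \emph{Eigenvalues of noncommutative rational functions}, preprint, arXiv:2612.35832.

\end{thebibliography}

\end{document}
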